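\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\odd}{\operatorname{odd}}
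\newcommand{\gr}{\operatorname{gr}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hM}{\widehat{M}}

\begin{document}

\title[The gluing formula for an arbitrary flat connection]
{The gluing formula of the refined analytic torsion for an arbitrary flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J52; Secondary: 58J28, 58J32}
\keywords{refined analytic torsion, determinant line, eta invariant, odd signature operator, gluing formula}

\begin{abstract}
We prove a gluing formula for the refined analytic torsion of Braverman and Kappeler which holds for every flat bundle on a compact oriented odd dimensional manifold. The connection need not be acyclic or Hermitian, not even along the cutting hypersurface, and the formula is an equality in a determinant line with no undetermined sign. We first extend the boundary conditions of Huang and Lee to arbitrary flat bundles. We then show, by rotating two copies of the boundary into each other, that the effect of a change of boundary condition can be computed on a cylinder. The same rotation determines the contribution of the trivial connection. As a corollary, the gluing formula for Vertman's torsion holds on all components of the representation variety.
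\end{abstract}
\maketitle

\section{Introduction}

M. Braverman and T. Kappeler (\cite{BK1}, \cite{BK2}) attached to a flat bundle over a closed oriented odd dimensional manifold a nonzero element of the determinant line of its cohomology, the refined analytic torsion. It combines a complex version of the Ray--Singer torsion with the eta invariant of the odd signature operator, which in general is not self-adjoint. Gluing formulas are known for the Ray--Singer metric (\cite{Lu}, \cite{Vi}, and \cite{BM} for arbitrary flat bundles) and for the eta invariant of a self-adjoint Dirac operator (\cite{Bu}, \cite{DF}, \cite{BL}, \cite{KL}).

For the refined torsion the known results involve unitarity. R.-T. Huang and Y. Lee (\cite{HL1}) introduced boundary conditions ${\mathcal P}_{-,{\mathcal L}_0}$ and ${\mathcal P}_{+,{\mathcal L}_1}$ for bundles which are unitary along the boundary. In \cite{HL2} they obtained a gluing formula for a Hermitian connection which is acyclic on the closed manifold and on both pieces. B. Vertman (\cite{V1}, \cite{V2}) defined a different torsion, from the sum of the relative and absolute de Rham complexes, and proved its gluing formula for Hermitian connections. Braverman and Vertman (\cite{BV}) extended that formula by analytic continuation to the components of the representation variety which contain a unitary representation. The two constructions are compared in \cite{HL3} in the acyclic Hermitian case.

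In this paper we remove every hypothesis on the flat bundle. For a manifold $X$ with boundary $Z$ we construct elements $\hrho(X,\pm)$ of the line $\Det H(X,Z)\otimes\Det V_+(Z)$, where $V_+(Z)$ is one half of the space of low eigenforms on $Z$. For a closed manifold $\hM=M_1\cup_Y M_2$ we prove that
\[
\rho(\hM)=\G\big(\hrho(M_1,+)\otimes\hrho(M_2,-)\big).
\]
Here $\rho(\hM)$ is the graded determinant of the odd signature operator, as an element of $\Det H(\hM)$, and $\G$ comes from the cohomology sequence of $(\hM,Y)$. Theorem \ref{T:main} also allows $\hM$ to have a boundary and $Y$ to be non-separating. The refined torsion itself contains, besides $\rho$, the eta invariant of the trivial connection. This contributes an explicit phase to the gluing formula (Theorem \ref{T:T}), which is absent from the statement in \cite{HL2} but cannot be omitted. As in \cite{HL2}, the Riemannian metric is assumed to be a product near the cut.

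Several ideas that we use come from the self-adjoint theory. Deformations of the transmission condition appear in \cite{Vi}, \cite{BL} and \cite{Le}, and the comparison with a cylinder by means of a rotation is in the spirit of \cite{Bu}. Absorbing the choice of a Lagrangian subspace into a determinant line is the idea of Dai and Freed (\cite{DF}; cf. \cite{LW}). The correction term for the eta invariant is the one which Kirk and Lesch (\cite{KL}) found for the Atiyah--Patodi--Singer condition. Our proofs do not use any of the known gluing formulas.

\medskip

We now fix the notation. Let $X$ be a compact oriented Riemannian manifold of dimension $m=2r-1$ with boundary $\iota:Z\to X$, possibly empty. The metric is a product on a collar with inward coordinate $u$, and $Z$ is oriented by $\operatorname{vol}_X=du\wedge\operatorname{vol}_Z$. We fix a function $0\le\phi(u)\le1$ which is supported in the collar and equals $1$ near $Z$. Let $(E,\nabla)$ be any flat complex bundle of rank $n$, trivialized along the $u$-lines by parallel transport. Forms and cohomology have coefficients in $E$. We write $\Omega(X,Z)$ for the smooth forms with $\iota^*\omega=0$, and $d$ for the differential of $\Omega(Z)$. On $q$-forms on $X$ and $p$-forms on $Z$ we put
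\[
\Gamma=i^r(-1)^{\frac{q(q+1)}2}*_X,\qquad \Gamma^Z=i^{r-1}(-1)^{\frac{p(p+1)}2}*_Z,\qquad \beta=(-1)^p,\qquad\gamma=-i\beta\Gamma^Z .
\]
Then $\Gamma$ and $\Gamma^Z$ are involutions. Let $\nabla^\sharp=\Gamma\nabla\Gamma$ and $d^\sharp=\Gamma^Zd\,\Gamma^Z$, and let $\B=\Gamma\nabla+\nabla\Gamma$ be the odd signature operator. Writing $a+du\wedge b$ as $(a,b)$, we have on the collar
\begin{equation}\label{E:collar}
\begin{gathered}
\Gamma(a,b)=(\gamma b,-\gamma a),\qquad \nabla(a,b)=(da,\partial_ua-db),\\
\B=\gamma(\partial_u+\A),\qquad \A(a,b)=-\big((d+d^\sharp)b,(d+d^\sharp)a\big),\qquad\gamma\A=-\A\gamma .
\end{gathered}
\end{equation}

The operator $\Delta_Z=(d+d^\sharp)^2$ has principal symbol $|\xi|^2$ but need not be self-adjoint. Fix any $\lambda\ge0$. Let $P$ be the spectral projection of $\Delta_Z$ for the finitely many eigenvalues with real part at most $\lambda$, and put $V=V(Z)=\im P$ and $\Omega_>(Z)=\ker P$. Both are $\Gamma^Z$-invariant subcomplexes, and
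\begin{equation}\label{E:k}
dk+kd=1-P,\qquad k=d^\sharp\Delta_Z^{-1}(1-P).
\end{equation}
We denote by $V_\pm$ the $\pm1$ eigenspaces of $\Gamma^Z$ in $V$. They are graded by parity. When several components of $Z$ are copies of one manifold, we regard forms on them as sections of a direct sum of bundles over that manifold, and we understand the word ``pseudodifferential'' in this sense.

\begin{definition}\label{D:adm}
A subcomplex $L\subset\Omega(Z)$ is \emph{admissible} if it is the $+1$ eigenspace of a degree preserving pseudodifferential involution $J$ of order $0$ such that

(a) $J$ anticommutes with $\Gamma^Z$ and commutes with $P$;

(b) $J$ commutes with $d$ on $\Omega_>(Z)$;

(c) for each $p$ the trace of $Je^{-\tau\Delta_Z}$ on $\Omega^p_>(Z)$ has an asymptotic expansion in integer powers of $\tau$ as $\tau\to0$.
\end{definition}

We always write $W=L\cap V$. Then $V=W\oplus\Gamma^ZW$, the inclusion $W\subset L$ is a quasi-isomorphism, and the projection $\pr:W\to V_+$ along $V_-$ is an isomorphism preserving parity. We need the following two examples and their direct sums.

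\smallskip
\noindent\emph{Conditions of type $\varepsilon$.} On $\Omega_>(Z)$ the operator $j=\beta(dd^\sharp-d^\sharp d)\Delta_Z^{-1}$ is an involution which commutes with $d$ and anticommutes with $\Gamma^Z$. Let $\varepsilon:Z\to\{\pm1\}$ be locally constant. We take $J=\varepsilon j$ on $\Omega_>(Z)$, and for $W$ any subcomplex with $V=W\oplus\Gamma^ZW$. Property (c) holds because the heat traces on $\im d$ and $\im d^\sharp$ are alternating sums of ordinary heat traces. Such a $W$ exists whenever $Z$ has signature $0$, in particular when $Z$ is a whole boundary. Indeed $\dim V_+^{r-1}-\dim V_-^{r-1}$ is, up to sign, the index $n\operatorname{sign}(Z)$ of the twisted signature operator. So we may take $W^p=0$ for $p<r-1$, $W^p=V^p$ for $p>r-1$, and for $W^{r-1}$ the graph of an isomorphism $V_+^{r-1}\to V_-^{r-1}$.

If $\nabla$ is Hermitian and $\lambda=0$, then $V$ is the space of harmonic forms. Let $\K\subset V$ be the image of $H(X)\to H(Z)$. It is Lagrangian, that is, $\Gamma^Z\K=\K^\perp$ (\cite{KL}, \cite{HL1}). The conditions ${\mathcal P}_{+,{\mathcal L}_1}$ and ${\mathcal P}_{-,{\mathcal L}_0}$ of Huang and Lee for $\B_{\even}$ are the cases
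\begin{equation}\label{E:HL}
\varepsilon=+,\quad W=\K^{\even}\oplus\Gamma^Z\K^{\odd}\qquad\text{and}\qquad
\varepsilon=-,\quad W=\Gamma^Z\K^{\even}\oplus\K^{\odd}.
\end{equation}

\noindent\emph{The transmission condition.} Here $Z=Y\sqcup(-Y)$, $J$ interchanges the two copies of $\Omega(Y)$, and $L$ is the diagonal.
\smallskip

An admissible $L$ defines the complex $\Omega_L(X)=\{\omega\in\Omega(X)\mid\iota^*\omega\in L\}$ and the exact sequence
\begin{equation}\label{E:seq}
0\longrightarrow\Omega(X,Z)\longrightarrow\Omega_L(X)\longrightarrow L\longrightarrow0 .
\end{equation}
We denote by $\B_L$ the operator $\B$ on those forms $\omega$ of Sobolev class $H^1$ for which $\iota^*\omega$ and $\iota^*\Gamma\omega$ are fixed by $J$. With $\J=J\oplus(-J)$ this condition reads $\J(a,b)=(a,b)$ at $u=0$.

We next fix the signs. For a finite dimensional space $U$ graded by parity, $\Det U=\det U^{\even}\otimes(\det U^{\odd})^{-1}$ is a graded line, and tensor factors are permuted by the Koszul rule. An even automorphism acts on $\Det U$ by its superdeterminant $\sdet$. An isomorphism $f:U^{\even}\to U^{\odd}$ defines the element $[f]=v\otimes(fv)^{-1}\in\Det U$, where $0\ne v\in\det U^{\even}$. If $(U,\nabla)$ is a complex, we write $U=H\oplus U_1\oplus\nabla U_1$ with $H$ representing the cohomology. We identify $\Det U$ with $\Det H$ by trivializing the determinant of $U_1\oplus\nabla U_1$ as follows:
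\begin{equation}\label{E:sign}
[f]=1,\qquad\text{where } f=\nabla\ \text{on }U_1^{\even},\quad f=-\nabla^{-1}\ \text{on }\nabla U_1^{\odd}.
\end{equation}
We use the standard properties of this identification (\cite{KM}). It is natural and compatible with direct sums. A short exact sequence $0\to A\to\Omega\to Q\to0$ of complexes with finite dimensional cohomology gives an isomorphism $\Det H(A)\otimes\Det H(Q)\cong\Det H(\Omega)$. This can be computed from any quasi-isomorphic short exact sequence of finite dimensional complexes, and it is associative for filtrations. Finally, a smooth family of quasi-isomorphisms between smooth families of finite dimensional complexes induces a smooth family of isomorphisms of their determinant lines.

In particular \eqref{E:seq} gives
\begin{equation}\label{E:D}
\Det H(\Omega_L(X))\cong\Det H(X,Z)\otimes\Det W\xrightarrow{\ 1\otimes\pr\ }\Det H(X,Z)\otimes\Det V_+(Z)=:\D(X).
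\end{equation}
The line $\D(X)$ does not depend on $L$. In Section 2 we define the torsion for every admissible $L$. In Sections 3 and 4 we compare torsions and eta invariants for different $L$, and in Section 5 we deduce the gluing formula.

\section{The graded determinant on a manifold with boundary}

In this section we show that the construction of Braverman and Kappeler applies to $\B_L$, and we compute its variation. Norms refer to an auxiliary Hermitian metric on $E$ which is independent of $u$ on the collar. We write $N$ for the degree on $X$, and $\Str=\Tr\,(-1)^N$.

\begin{lemma}\label{L:op}
(1) If $\omega$ is in the domain of $\B_L$ and $\B\omega\in H^l$, then $\omega\in H^{l+1}$. The operator $\B_L$ is conjugate, by an automorphism of both $L^2$ and $H^1$, to the sum of a bounded operator and a self-adjoint operator whose domain is closed in $H^1$.

(2) The resolvent of $\B_L^2$ preserves the degree and the space $\Omega_L(X)$. It commutes with $\Gamma$, and it commutes with $\nabla$ on $\Omega_L(X)$.
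\end{lemma}

\begin{proof}
(1) By (a) and (b), $J$ commutes with $d+d^\sharp$ on $\Omega_>(Z)$. Hence the principal symbols of $\J$ and $\A$ anticommute, and no eigenvector of the second is fixed by the first. The boundary condition is therefore well-posed in the sense of Seeley, which gives the regularity (\cite{Se}, \cite{Gru}).

The operator $\Sigma=(\frac12(1+J^*J))^{1/2}$ is a positive invertible pseudodifferential operator commuting with $\gamma$, and $J_0=\Sigma J\Sigma^{-1}$ is self-adjoint. The principal symbol of $d+d^\sharp$ is self-adjoint, so it commutes with those of $J$, $J^*$ and $\Sigma$. Thus $[\Sigma,\A]$ is bounded. Conjugation by $1+\phi(\Sigma-1)$ therefore changes $\B$ by a bounded operator and replaces $J$ by $J_0$. A further change of order zero makes $\B$ formally self-adjoint and keeps its product form. Now $\frac12(1-\J_0)$ is an orthogonal pseudodifferential projection which $\gamma$ conjugates to its complement. It forms a Fredholm pair with the positive spectral projection of the tangential operator, because the symbols of $\J_0$ and $\A$ anticommute. Such a projection defines a self-adjoint realization with domain in $H^1$ (\cite[Section 2]{KL}).

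(2) Since $L$ is a subcomplex, a smooth form $\xi$ is in the domain of $\B_L^2$ exactly when $\xi$, $\Gamma\xi$, $\nabla^\sharp\xi$ and $\Gamma\nabla\xi$ belong to $\Omega_L(X)$. These conditions respect the degree and $\Gamma$. Suppose that they hold and that $(\B^2-w)\xi=\omega\in\Omega_L(X)$. Then $\nabla^\sharp\nabla\xi=\omega+w\xi-\nabla\nabla^\sharp\xi$ lies in $\Omega_L(X)$. So $\nabla\xi$ satisfies the four conditions, and $(\B^2-w)\nabla\xi=\nabla\omega$.
\end{proof}

By (1), $\B_L$ has discrete spectrum in a horizontal strip, and $\|(\B_L-z)^{-1}\|\le C|\im z|^{-1}$ outside a larger strip. Hence $K_\tau=e^{-\tau\B_L^2}$ is a strongly continuous analytic semigroup of smoothing operators. For small $\tau$,
\begin{equation}\label{E:contour}
K_\tau=\frac1{2\pi i}\int_{|\im z|=\tau^{-1/2}+\frac12|\re z|}e^{-\tau z^2}(z-\B_L)^{-1}dz .
\end{equation}
On this contour the resolvent is $O(|z|^{-1})$ on $L^2$ and is uniformly bounded from $L^2$ to $H^1$. In particular it is uniformly bounded in the Schatten class of exponent $m+1$.

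For $\mu\ge0$ let $\Pi$ be the spectral projection of $\B^2_L$ for the eigenvalues with real part at most $\mu$. Put $F=\im\Pi$ and $K^>_\tau=(1-\Pi)K_\tau$. By (2), $K_\tau$ and $\Pi$ commute with $\nabla$ on $\Omega_L(X)$, and $F$ is a finite dimensional $\Gamma$-invariant subcomplex. The homotopy $\nabla^\sharp\B_L^{-2}(1-\Pi)$ shows that $F\subset\Omega_L(X)$ is a quasi-isomorphism.

\begin{lemma}\label{L:loc}
Suppose that two problems $(X,L)$ and $(X',L')$ agree over an open set $U$. If $U$ meets the boundary, we require that it meet it in a union of components on which $L$ and $L'$ have a common direct summand. Let $\psi_0,\psi\in C_c^\infty(U)$ be equal to $1$ near these components, with $\psi=1$ near the support of $\psi_0$. Then $K_\tau\psi_0-\psi K'_\tau\psi_0=O(\tau^\infty)$ in the trace norm of operators $L^2\to H^1$.
\end{lemma}

\begin{proof}
Choose $\psi_1,\dots,\psi_l=\psi$, each equal to $1$ near the support of the preceding one. They preserve the domains, and $c_\nu=[\B,\psi_\nu]$ is bounded. Let $\mathcal R$ and $\mathcal R'$ be the two resolvents. From $[\psi_\nu,\mathcal R']=\mathcal R'c_\nu\mathcal R'$ and $c_{\nu+1}\psi_\nu=0$ we get
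\[
\mathcal R\psi_0-\psi\mathcal R'\psi_0=-\mathcal Rc_l\mathcal R'\psi_0=\pm\,\mathcal Rc_l\mathcal R'c_{l-1}\cdots c_1\mathcal R'\psi_0 .
\]
On the contour in \eqref{E:contour} the trace norm of the right side is $O(|z|^{m+1-l})$, and $l$ is arbitrary.
\end{proof}

Our models are cylinders $I\times Y$ with $I=[0,1]$. There the problem is the direct sum of a \emph{high part}, with values in $\Omega_>(Y)$, and a \emph{low part}, with values in $V(Y)$. We have $\B^2=-\partial_u^2+\Delta_Y$, and its boundary conditions are
\begin{equation}\label{E:mixed}
(1-\J)\omega=0,\qquad(1+\J)(\partial_u+\A)\omega=0 .
\end{equation}
On the high part $\A$ anticommutes with $\J$, so these are the Dirichlet condition where $\J=-1$ and the Neumann condition where $\J=1$.

The low part is a system of ordinary differential equations with mixed Dirichlet and Robin conditions. Everything above applies to it, and so does the classical heat expansion (\cite{Gre}, \cite{Gi}), which we use in the following form. Let $Q$ be a differential operator of order $l\le1$ on $I$. Then $\Tr(QK_\tau)$ is the sum of an interior term, computed from the kernel
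\begin{equation}\label{E:line}
(4\pi\tau)^{-1/2}e^{-(u-u')^2/4\tau}e^{-\tau\A^2},
\end{equation}
and a boundary term with an expansion $\tau^{-l/2}(q_0+q_1\tau^{1/2}+\cdots)$. The expansion is locally uniform in parameters, and $q_0$ depends only on $\J$ and on the leading coefficient of $Q$.

\begin{lemma}\label{L:asy}
As $\tau\to0$, $\Str(NK_\tau)$ has an asymptotic expansion in integer powers of $\tau^{1/2}$, and $\Tr(\B K_\tau|_{\even})=O(1)$.
\end{lemma}

\begin{proof}
We insert $1=(1-\phi)+\phi$ and use Lemma \ref{L:loc}. For the first summand we compare with the closed double of $X$. There the heat coefficients are local, and since $E$ is locally trivial they are $n$ times those of the untwisted operator. For that operator the pointwise trace of $\B e^{-\tau\B^2}$ on even forms is $O(\tau^{1/2})$ by the theorem of Bismut and Freed (\cite[Theorem 2.4]{BF}).

For the second summand we compare with $I\times Z$, with the condition $L$ at both ends. On the high part the heat operator is built from $e^{-\tau\Delta_Z}$, $J$, and the Dirichlet and Neumann heat operators of $I$, so (c) gives the expansion. Moreover $J\oplus J$ preserves the parity and the boundary condition, commutes with $\phi$, and anticommutes with $\B$. So the high part does not contribute to $\Tr(\B K_\tau\phi|_{\even})$. On the low part the expansion is the classical one. The interior term of $\Tr(\B K_\tau\phi|_{\even})$ vanishes because $\A$ interchanges $a$ and $b$. Its coefficient $q_0$ can be computed with $\A=0$, and it vanishes by the same symmetry $J\oplus J$.
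\end{proof}

The traces involving $K_\tau^>$ decay exponentially as $\tau\to\infty$. Hence the functions
\[
\zeta(s)=-\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}\Str(NK^>_\tau)\,d\tau,\qquad
\eta(s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty\tau^{\frac{s-1}2}\Tr(\B K^>_\tau|_{\even})\,d\tau
\]
are regular at $s=0$. Let $\B^+_{\even}$ and $\B^-_{\even}$ be the restrictions of $\B$ to the even forms in $\ker\Pi$ which lie in $\im\nabla^\sharp$ and $\im\nabla$. As in \cite{BK1}, for an Agmon angle $\theta\in(-\pi,0)$ the graded determinant is
\begin{equation}\label{E:gr}
\Det_{\gr}=\frac{\Det_\theta\B^+_{\even}}{\Det_\theta(-\B^-_{\even})}=\exp\Big(-\frac12\zeta'(0)+\frac{\pi i}2\big(\zeta(0)-\eta(0)\big)\Big).
\end{equation}

\begin{definition}
We put $\rho(X,L)=\Det_{\gr}\cdot[\Gamma|_{F^{\even}}]\in\Det F\cong\Det H(\Omega_L(X))$. Its image under \eqref{E:D} is denoted by $\hrho(X,L)\in\D(X)$.
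\end{definition}

On a $\Gamma$-invariant finite dimensional summand on which $\B$ is invertible, \eqref{E:sign} gives $[\Gamma]=\det\B^+_{\even}/\det(-\B^-_{\even})$. So $\rho(X,L)$ does not depend on $\mu$. It is multiplicative for disjoint unions.

\medskip
\noindent{\it Remark} : This is the element of \cite{BK2} for closed $X$, and that of \cite{HL1} for the conditions \eqref{E:HL}, except for the sign convention. The signs in \cite{BK2} and ours depend only on the dimensions and ranks in $F$, and both conventions give the graded determinant on the summands just mentioned. Hence they agree when the cohomology vanishes, and in general they differ by a sign depending only on the Betti numbers.
\medskip

The next lemma follows the computation of the metric anomaly in \cite{BK2}. A dot denotes $\partial/\partial t$.

\begin{lemma}\label{L:var}
Let $\nabla_t$ be a smooth family of differentials on a fixed space $\Omega_L$, with $\dot\nabla$ a bundle endomorphism. Assume that each $\nabla_t$ gives, up to a bundle automorphism commuting with $\Gamma$, a problem of the above kind. Let $\rho_t$ be its torsion, and suppose that locally uniformly in $t$
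\begin{equation}\label{E:hyp}
\Str(\dot\nabla\nabla^\sharp K_\tau)=O(\tau^{-1/2}),\qquad\Tr(\dot\B K_\tau|_{\even})=O(1).
\end{equation}
Fix $t_0$, and choose $\mu$ different from the real parts of the eigenvalues of $\B_{t_0}^2$.

(1) Near $t_0$, $\eta(0)$ is constant and $\Det_{\gr}$ is of class $C^1$.

(2) Let $\Phi_t:(\Omega_L,\nabla_{t_0})\to(\Omega_L,\nabla_t)$ be a smooth family of chain isomorphisms with $\Phi_{t_0}=1$, such that $S=-\dot\Phi_{t_0}$ is bounded from $H^1$ to $L^2$. Then
\[
\frac d{dt}\Big|_{t_0}\log\big(\Phi_{t*}^{-1}\rho_t\big)=\lim_{\tau\to0}\Str(SK_\tau).
\]
\end{lemma}

\begin{proof}
The operator $D=\nabla+\nabla^\sharp=\Gamma\B$ has a fixed domain, $\dot D$ is bounded, and $D^2=\B^2$. Duhamel's formula gives
\[
\dot K_\tau=-\int_0^\tau\big(DK_\sigma\dot DK_{\tau-\sigma}+K_\sigma\dot DDK_{\tau-\sigma}\big)d\sigma,
\]
and the same holds with $\B$ in place of $D$. We use the cyclicity of the trace, the identity $[N,D]=\nabla-\nabla^\sharp$, and the fact that $\Gamma$ reverses the parity. The result is
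\begin{align*}
\partial_t\Str(NK_\tau)&=-2\tau\Str(\dot\nabla\nabla^\sharp K_\tau),\\
\partial_t\Tr(\B K_\tau|_{\even})&=(1+2\tau\partial_\tau)\Tr(\dot\B K_\tau|_{\even}).
\end{align*}
The same computation applies on the spaces $F_t$, which vary smoothly near $t_0$. So these identities also hold for $K^>_\tau$, and
\begin{align*}
\dot\zeta(s)&=\frac2{\Gamma(s)}\int_0^\infty\tau^s\Str(\dot\nabla\nabla^\sharp K^>_\tau)\,d\tau,\\
\dot\eta(s)&=\frac{-s}{\Gamma(\frac{s+1}2)}\int_0^\infty\tau^{\frac{s-1}2}\Tr(\dot\B K^>_\tau|_{\even})\,d\tau .
\end{align*}
By \eqref{E:hyp} the integrals converge for $\re s>-\frac12$, locally uniformly in $t$. Thus $\zeta(0)$ and $\eta(0)$ are constant, and
\begin{equation}\label{E:dlog}
\partial_t\log\Det_{\gr}=-\int_0^\infty\Str(\dot\nabla\nabla^\sharp K^>_\tau)\,d\tau .
\end{equation}
This proves (1).

In (2) we have $\dot\nabla=\nabla S-S\nabla$ on $\Omega_L$ at $t=t_0$. The operator $O=S\nabla^\sharp K^>_{\tau/2}$ is odd, of trace class, and takes its values in $\Omega_L$, where $K_{\tau/2}$ commutes with $\nabla$. Therefore
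\[
\Str(\nabla OK_{\tau/2})=\Str(\nabla K_{\tau/2}O)=-\Str(O\nabla K_{\tau/2})=-\Str(S\nabla^\sharp\nabla K_\tau^>).
\]
It follows that $\Str(\dot\nabla\nabla^\sharp K^>_\tau)=\partial_\tau\Str(SK^>_\tau)$, so \eqref{E:dlog} equals $\lim_{\tau\to0}\Str(SK_\tau)-\Str(S\Pi)$. On cohomology $\Phi_t$ agrees with the chain isomorphism $\Pi_t\Phi_t:F_{t_0}\to F_t$. The map $\Pi_t:F_{t_0}\to F_t$ commutes with $\Gamma$ and so preserves $[\Gamma]$. Hence the logarithmic derivative of $\Phi_{t*}^{-1}[\Gamma|_{F_t^{\even}}]$ at $t_0$ is $\Str(S\Pi)$. Adding the two terms proves (2).
\end{proof}

\section{Comparison of the graded determinants}

In this section we compare the elements $\hrho(X,L)\in\D(X)$ for different $L$. We first show that their quotients depend only on the boundary, and then compute these quotients on a cylinder.

\begin{proposition}\label{P:rot}
Let $X$ and $X'$ be manifolds with flat bundles whose boundaries contain a common union of components $Z$, with the same metric, orientation and flat bundle. Fix admissible conditions on the remaining components. Then for any admissible $L,L'\subset\Omega(Z)$,
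\[
\frac{\hrho(X,L)}{\hrho(X,L')}=\frac{\hrho(X',L)}{\hrho(X',L')}.
\]
\end{proposition}

\begin{proof}
Let $\widetilde X=X\sqcup X'$. Let $R$ be the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acting on the two copies of the collar of $Z$, extended by zero to the other collars. Let $L_0$ be the sum of $L$, $L'$ and the fixed conditions, and put $L_t=e^{tR}L_0$. These conditions are admissible, and $L_{\pi/2}$ is $L_0$ with $L$ and $L'$ interchanged. By multiplicativity it is enough to show that $\hrho(\widetilde X,L_t)$ is constant.

\smallskip
\noindent\emph{Step 1. Local traces vanish.} Let $Q=R\otimes Q_0$, where $Q_0$ is an operator on one collar of $Z$. Suppose that $Q_0$ is bounded from $H^1$ to $L^2$, and that $Q_0=\psi_0Q_0\psi_0$ for a cut-off function $\psi_0$ on the collar. Then the heat operator for $L_t$ satisfies
\begin{equation}\label{E:zero}
\Tr(QK_\tau)=O(\tau^\infty),
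\end{equation}
uniformly in $t$. Indeed, by Lemma \ref{L:loc} we may replace $\widetilde X$ by two copies of $I\times Z$ with the condition $e^{tR}(L\oplus L')$ at both ends. There the heat operator is the conjugate by $e^{tR}$ of a diagonal $2\times2$ matrix of operators, whereas $Q$ is off-diagonal and commutes with $e^{tR}$. So the trace is zero.

The automorphism $\Psi_t=e^{t\phi R}$ commutes with $\Gamma$ and maps $\Omega_{L_0}$ onto $\Omega_{L_t}$. It carries $\nabla_t=\nabla+t\,d\phi\wedge R$ to $\nabla$. By \eqref{E:zero} this family satisfies \eqref{E:hyp}.

\smallskip
\noindent\emph{Step 2. A finite dimensional model.} Put $A=\Omega(\widetilde X,\partial\widetilde X)$ and $G=H(A)\oplus H(L_0)$. Choose chain maps $\mathsf s:G\to A\oplus L_0$ and $\mathsf p:A\oplus L_0\to G$, where $G$ has the zero differential, which respect the two summands and induce the identity on cohomology. We take $\mathsf p|_A$ to be given by $L^2$ products with the relative harmonic forms, and $\mathsf p|_{L_0}$ to factor through $P$.

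Let $\nu_tx=d\phi\wedge e^{tR}x$, where $x$ is extended independently of $u$. Then $\nabla\nu_t+\nu_td=0$, so $\nu_t$ induces a map $\delta_t:H(L_0)\to H(A)$, which we regard as a differential on $G$. The map $\mathsf s\delta_t\mathsf p-\nu_tP:L_0\to A$ factors through $P$ and vanishes on cohomology. Hence there is $\kappa_t:L_0\to A$, factoring through $P$, with
\[
\nabla\kappa_t-\kappa_td=\mathsf s\delta_t\mathsf p-\nu_tP .
\]
The right side is a linear combination of $1$, $\cos t$ and $\sin t$, and we choose $\kappa_t$ of the same form. By \eqref{E:k},
\[
\Xi_t(\omega,x)=\omega+\nu_tkx+\kappa_tx+\phi\,e^{tR}x
\]
is an isomorphism of complexes from $\big(A\oplus L_0,(\nabla\oplus d)+\mathsf s\delta_t\mathsf p\big)$ onto $\Omega_{L_t}(\widetilde X)$. It is the identity on $A$ and induces $e^{tR}$ on the quotient. In particular $\Xi_t\mathsf s:(G,\delta_t)\to\Omega_{L_t}(\widetilde X)$ is a quasi-isomorphism. The composition
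\[
\Det G\longrightarrow\Det H(\Omega_{L_t}(\widetilde X))\longrightarrow\D(\widetilde X)
\]
is independent of $t$, because $e^{tR}$ commutes with $\pr$ and has superdeterminant $1$ on $V_+$.

Fix $0\ne v\in\Det G$ and write $\rho(\widetilde X,L_t)=f(t)\,(\Xi_t\mathsf s)_*v$. We must show that $f$ is constant. The maps $\Pi_t\Psi_t^{-1}\Xi_t\mathsf s:G\to F_t$ form a smooth family of quasi-isomorphisms, so by Lemma \ref{L:var}(1) $f$ is of class $C^1$. It therefore suffices to prove $\dot f(t_0)=0$ for $t_0$ outside the discrete set where the rank of $\delta_t$ drops.

\smallskip
\noindent\emph{Step 3. The derivative.} Near such a $t_0$ there is a smooth family $\sigma_t$ of automorphisms of $G$, preserving the degree and both summands, with $\sigma_{t_0}=1$ and $\sigma_t\delta_{t_0}=\delta_t\sigma_t$. We apply Lemma \ref{L:var}(2) to the chain isomorphisms
\[
\Phi_t=\Psi_t^{-1}\,\Xi_t\,\big(1+\mathsf s(\sigma_t-1)\mathsf p\big)\,\Xi_{t_0}^{-1}\,\Psi_{t_0}.
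\]
On $G$ they induce $\sigma_t$, so the lemma gives
\begin{equation}\label{E:f}
\dot f(t_0)/f(t_0)-\Str\dot\sigma=\lim_{\tau\to0}\Str(SK_\tau).
\end{equation}
After conjugation by $\Psi_{t_0}$ we have $S=S_1+S_2$, where
\[
S_1\omega=R\big(\phi\,\omega-\phi\,\iota^*\omega-d\phi\wedge k\,\iota^*\omega\big),\qquad
S_2=-\dot\kappa\,e^{-t_0R}\iota^*-\Xi_{t_0}\mathsf s\,\dot\sigma\,\mathsf p\,\Xi_{t_0}^{-1}.
\]
By \eqref{E:zero}, $\Str(S_1K_\tau)\to0$.

The operator $S_2$ has finite rank: $S_2\omega=\sum_l\ell_l(\omega)\omega_l$ with $\omega_l\in\Omega_{L_{t_0}}$. Each $\ell_l$ is a sum of $L^2$ products of $\omega$ and $\iota^*\omega$ with smooth forms. By Stokes' formula it is continuous for the norm $\|\omega\|+\|\nabla\omega\|$. Since $K_\tau$ commutes with $\nabla$ on $\Omega_{L_{t_0}}$, we have $K_\tau\omega_l\to\omega_l$ in this norm. Hence $\Str(S_2K_\tau)\to\Str S_2$. The first term of $S_2$ has square zero, because $\dot\kappa$ takes its values in $A=\ker\iota^*$. As $\mathsf p\mathsf s=1$, we get $\Str S_2=-\Str\dot\sigma$. Now \eqref{E:f} gives $\dot f(t_0)=0$.
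\end{proof}

We turn to the low part of $I\times Y$, and write $V=V(Y)$. The boundary values lie in $V\oplus V$, with the involution $\Gamma^Y\oplus(-\Gamma^Y)$. Its $+1$ eigenspace is $V_+\oplus V_-=V$. A boundary condition is a subcomplex $W\subset V\oplus V$ complementary to its image under this involution. We denote the corresponding torsion by $\hrho(I,W)$.

\begin{proposition}\label{P:int}
The element $\hrho(I,W)$ does not depend on $W$.
\end{proposition}

\begin{proof}
We replace $d$ by $td$, $0\le t\le1$. For every $t$ the forms
\[
(1-u)x_0+ux_1+du\wedge y,\qquad(x_0,x_1)\in W,\quad y\in V,
\]
constitute a quasi-isomorphic subcomplex $G$, which is an extension of $W$ by $du\wedge V$. It models \eqref{E:seq}, so that
\begin{equation}\label{E:G}
\Det G=\Det(du\wedge V)\otimes\Det W\xrightarrow{\ 1\otimes\pr\ }\Det(du\wedge V)\otimes\Det V
\end{equation}
is the map \eqref{E:D}. Write the torsion as $f(t)v$ with a fixed $v\in\Det G$.

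We first show that $f$ is constant. The estimates \eqref{E:hyp} follow from \eqref{E:line} and the form of the boundary term, since $\dot\B$ interchanges $a$ and $b$. So $f$ is of class $C^1$ and nowhere zero on $[0,1]$. Let $N_V$ be the degree on $V$. For $t_0>0$ we apply Lemma \ref{L:var}(2) to $\Phi_t=(t/t_0)^{N_V}$, which preserves $G$, and obtain
\[
t_0\dot f(t_0)/f(t_0)=\Str(N_V|_G)-\lim_{\tau\to0}\Str(N_VK_\tau).
\]
In the interior term of $\Str(N_VK_\tau)$ the contributions of $a$ and $b$ cancel. So the limit is the coefficient $q_0$, which is independent of $t_0$. Thus $t\dot f/f$ is constant, and letting $t\to0$ shows that it is zero.

We may therefore assume $d=0$. Now only the grading by parity matters, and the first expression in \eqref{E:gr} defines the torsion for any $W$ graded by parity. Let $x^\pm$ denote the components of $x$ in $V_\pm$. There is an even automorphism $\Theta$ of $V$ such that
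\[
W=\{(x_0,x_1)\mid x_1^++x_0^-=\Theta w\},\qquad w=\pr(x_0,x_1)=x_0^++x_1^- .
\]
The operator $\B^+_{\even}$ is $\gamma\partial_u$ on even forms $a$, and $-\B^-_{\even}$ is conjugate by $\Gamma$ to $-\gamma\partial_u$ on odd forms $a$. Both equal $-i\Gamma^Y\partial_u$. The substitution $w(u)=a^+(u)+a^-(1-u)$ turns this into $-i\partial_u$ with the condition $w(1)=\Theta w(0)$. An eigenvalue $e^{i\alpha}$ of $\Theta$ contributes the spectrum $\alpha+2\pi\mathbb Z$. By the values of the Hurwitz zeta function and its derivative at $0$, the determinant of this spectrum is $1-e^{i\alpha}$.

If $1-\Theta$ is invertible, the torsion is therefore the number $\sdet(1-\Theta)$. The differential of $G$ is
\[
(x_0,x_1)\longmapsto du\wedge(x_1-x_0)=-du\wedge\Gamma^Y(1-\Theta)w .
\]
So the trivialization \eqref{E:sign} of the target of \eqref{E:G} is $\sdet(1-\Theta)$ times one which does not depend on $\Theta$. Hence $\hrho(I,W)$ is the same for all such $\Theta$.

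For general $\Theta$ consider $e^{iz}\Theta$ with $z$ small. Multiplication of $w(u)$ by $e^{izu}$ shifts the spectrum by $z$. For a suitable $\mu$, the space $F$ and the determinant $\Det_{\gr}$ thus depend continuously on $z$. So does the quasi-isomorphism $F\to G$ which sends $(a,b)$ to $(1-u)a(0)+ua(1)+du\wedge\int_0^1b$. Hence $\hrho$ is continuous in $z$, and for $z\neq0$ we are in the preceding case.
\end{proof}

Combining the two propositions we reach the goal of this section.

\begin{theorem}\label{T:comp}
(1) For $L$ of type $\varepsilon$, the element $\hrho(X,L)$ does not depend on $W$. We denote it by $\hrho(X,\varepsilon)$.

(2) Suppose that $\partial X=Y\sqcup(-Y)\sqcup Z'$, and that $\varepsilon$ has opposite signs on the two copies of each component of $Y$. Let $L$ be the transmission condition on $Y\sqcup(-Y)$ together with a condition of type $\varepsilon$ on $Z'$. Then $\hrho(X,L)=\hrho(X,\varepsilon)$.
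\end{theorem}

\begin{proof}
(1) By Proposition \ref{P:rot} we may replace $X$ by $I\times\partial X$, with a fixed condition at $u=1$. The high part is acyclic and does not involve $W$. The low part is covered by Proposition \ref{P:int}.

(2) Both $Y\sqcup(-Y)$ and $Z'$ have signature $0$. So we can compute $\hrho(X,\varepsilon)$ from a direct sum of conditions on these two sets, and by Proposition \ref{P:rot} we may replace $X$ by $I\times Y$. The low parts agree by Proposition \ref{P:int}. We claim that both high parts have torsion $1$.

On the high part $\B^2=-\partial_u^2+\Delta_Y$. For the transmission condition all components are periodic. For the condition of type $\varepsilon$ every component satisfies the Dirichlet condition at one end and the Neumann condition at the other. In both cases the spectrum has positive real part, so we take $\mu=0$. With $h(\tau)$ the heat trace of the relevant scalar problem on $I$,
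\[
\Str(NK_\tau)=h(\tau)\sum_p(-1)^p\big(p-(p+1)\big)\Tr\big(e^{-\tau\Delta_Y}|_{\Omega^p_>(Y)}\big)=0,
\]
because $d$ is exact on $\Omega_>(Y)$ and commutes with $\Delta_Y$. Moreover $j\oplus j$ preserves the parity and both boundary conditions, and it anticommutes with $\B$. Thus $\zeta$ and $\eta$ vanish identically, and $\Det_{\gr}=1$.
\end{proof}

\section{Comparison of the eta invariants}

To pass from $\rho$ to the refined analytic torsion we need the eta invariant of the trivial connection as a real number. In this section $\nabla$ is any Hermitian connection and $\lambda=0$. We consider conditions $L$ which are direct sums of the two examples of Section 1 and for which $W$ is Lagrangian. Then $\B_L$ is self-adjoint. We write $\eta(X,L)$ for $\eta(0)$ computed with $\mu=0$, so that the kernel is not counted.

Let $W,W'\subset V(Y)$ be graded Lagrangian subspaces. In degree $r-1$ they are the graphs of unitary maps $U,U':V_+^{r-1}\to V_-^{r-1}$. We put
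\begin{equation}\label{E:m}
\m_Y(W,W')=(-1)^{r-1}\sum_\alpha\Big(1-\frac\alpha\pi\Big),
\end{equation}
where $e^{i\alpha}$, $0<\alpha<2\pi$, runs over the eigenvalues of $U'^{-1}U$ other than $1$, with multiplicity. The following computation is well known for the low part (cf. \cite{LW}).

\begin{lemma}\label{L:m}
The eta invariant of $[0,\ell]\times Y$, with conditions whose Lagrangians are $W$ at $u=0$ and $W'$ at $u=\ell$, equals $\m_Y(W,W')$.
\end{lemma}

\begin{proof}
The high part has symmetric spectrum, by conjugation with $j\oplus j$. The low part of $\B_{\even}$ is equivalent to $\gamma\partial_u$ on $V$-valued functions with $a(0)\in W$ and $a(\ell)\in W'$. On $V^p\oplus V^{m-1-p}$ with $p\neq r-1$, conjugation with $1\oplus(-1)$ shows that the spectrum is symmetric. On $V^{r-1}$ the operator is $(-1)^{r-1}(-i\Gamma^Y\partial_u)$. The eigenvalues $z$ of $-i\Gamma^Y\partial_u$ are determined by the condition that $e^{2iz\ell}$ be an eigenvalue of $U'^{-1}U$. The progression $(\alpha+2\pi\mathbb Z)/2\ell$ has eta invariant $1-\alpha/\pi$ for $0<\alpha<2\pi$, and $0$ for $\alpha=0$.
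\end{proof}

\begin{theorem}\label{T:eta}
Let $Z=\partial X$, and let $\K$ be the image of $H(X)\to H(Z)$. Then $\eta(X,L)-\m_Z(W,\K)$ does not depend on $L$. Its value is the eta invariant for either of the conditions \eqref{E:HL}.
\end{theorem}

\begin{proof}
Let $L$ and $L'$ be two conditions. We use the rotation of Proposition \ref{P:rot} with $X'=I\times Z$, and impose at $u=1$ the condition of type $+$ with Lagrangian $\K$. The operators $\B_{L_t}$ are self-adjoint. Their kernels are graded, so $\nabla$ vanishes on them and they are isomorphic to $H(\Omega_{L_t})$.

Let $\Omega'$ be the complex on $X\sqcup X'$ defined by the condition at $u=1$ alone. There is an exact sequence
\[
0\to\Omega_{L_t}\to\Omega'\to\big(\Omega(Z)\oplus\Omega(Z)\big)/e^{tR}(L\oplus L')\to0 .
\]
The image of $H(\Omega')$ in $H(Z)\oplus H(Z)$ is $\K\oplus\K$, which is invariant under $e^{tR}$. Hence the rank of the map from $H(\Omega')$ to the cohomology of the quotient is constant, and so is $\dim H(\Omega_{L_t})$. Near each $t_0$ we can therefore choose $\mu>0$ so small that $F_t=\ker\B_{L_t}$. By Lemma \ref{L:var}(1) the eta invariant is constant in $t$. Comparing $t=0$ with $t=\pi/2$ and using Lemma \ref{L:m}, we get
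\[
\eta(X,L)+\m_Z(W',\K)=\eta(X,L')+\m_Z(W,\K).
\]
For the conditions \eqref{E:HL} the unitary map in \eqref{E:m} is $\pm1$, so $\m_Z(W,\K)=0$.
\end{proof}

We denote this common value, for the trivial line bundle, by $\eta_{\triv}(X)$. Following \cite{BK2} and \cite{HL1}, we define the refined analytic torsion of an arbitrary flat bundle of rank $n$ by
\begin{equation}\label{E:T}
T(X,\varepsilon)=e^{\frac{\pi i}2n\,\eta_{\triv}(X)}\,\hrho(X,\varepsilon)\in\D(X).
\end{equation}
For closed $X$ we write $\rho(X)$ and $T(X)$; these are elements of $\Det H(X)$. If the kernel is included in the eta invariant, as in \cite[Section 4]{HL2}, then $T$ changes by a power of $i$.

\section{Gluing formula of the refined analytic torsion}

Let $\hM$ be a compact oriented Riemannian manifold of odd dimension, possibly with boundary, and let $Y$ be a closed oriented hypersurface in its interior. We assume that the metric is a product near $Y$ and near $\partial\hM$. Let $X$ be obtained by cutting $\hM$ along $Y$, so that $\partial X=Y\sqcup(-Y)\sqcup\partial\hM$. Since $V_+(-Y)=V_-(Y)$, we have
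\[
V_+(\partial X)=V(Y)\oplus V_+(\partial\hM).
\]
Moreover $\Det V(Y)\cong\Det H(Y)$ and $H(X,\partial X)=H(\hM,Y\cup\partial\hM)$. The exact sequence
\[
0\longrightarrow\Omega(\hM,Y\cup\partial\hM)\longrightarrow\Omega(\hM,\partial\hM)\longrightarrow\Omega(Y)\longrightarrow0
\]
therefore defines an isomorphism $\G:\D(X)\to\D(\hM)$. We can now state our main result.

\begin{theorem}\label{T:main}
Let $E$ be any flat complex vector bundle over $\hM$, and let $\varepsilon:\partial X\to\{\pm1\}$ have opposite signs on the two copies of each component of $Y$. Then
\[
\hrho(\hM,\varepsilon|_{\partial\hM})=\G\big(\hrho(X,\varepsilon)\big).
\]
In particular, if $\hM=M_1\cup_YM_2$ is closed, then
\[
\rho(\hM)=\G\big(\hrho(M_1,+)\otimes\hrho(M_2,-)\big)\in\Det H(\hM).
\]
\end{theorem}

\begin{proof}
Let $L$ be the condition in Theorem \ref{T:comp}(2), with $Z'=\partial\hM$. A form of class $H^1$ on $X$ satisfies the transmission condition exactly when it is of class $H^1$ on $\hM$. So $\B_L$ is the operator on $\hM$, and the two problems have the same complex $F$ and the same $\Det_{\gr}$. On the diagonal we have $\pr(x,x)=(x^+,x^-)$, which is the identification $V(Y)=V_+(Y)\oplus V_+(-Y)$ used in the definition of $\G$. By associativity of the determinant isomorphisms, $\G(\hrho(X,L))=\hrho(\hM,\varepsilon|_{\partial\hM})$. Theorem \ref{T:comp}(2) completes the proof.
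\end{proof}

When $\hM=M_1\cup_YM_2$ we orient $Y$ as the boundary of $M_2$. Let $\K_X$ and $\K_i$ be the Lagrangians $\K$ of $X$ and $M_i$ for the trivial line bundle.

\begin{theorem}\label{T:T}
In the situation of Theorem \ref{T:main} let $\hM$ be closed. Then
\[
T(\hM)=e^{\frac{\pi i}2n\,\m}\,\G\big(T(X,\varepsilon)\big),\qquad\m=\m_{\partial X}(\text{\rm diagonal},\K_X).
\]
If $\hM=M_1\cup_YM_2$, this reads
\begin{equation}\label{E:final}
T(\hM)=e^{\frac{\pi i}2n\,\m_Y(\K_1,\K_2)}\,\G\big(T(M_1,+)\otimes T(M_2,-)\big).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{T:eta} for the trivial line bundle and the transmission condition gives $\eta_{\triv}(\hM)=\eta_{\triv}(X)+\m$. Together with Theorem \ref{T:main} this proves the first formula. In the separating case $I\times\partial X$, with the transmission condition at $u=0$, is the cylinder $[-1,1]\times Y$ with $\K_1$ at its left end and $\K_2$ at its right end. So $\m=\m_Y(\K_1,\K_2)$ by Lemma \ref{L:m}.
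\end{proof}

\noindent{\it Remarks} : (1) On a closed manifold $T$ is independent of the metric (\cite{BK2}). Gluing a manifold $M$ with boundary to a fixed copy of $-M$, we see from \eqref{E:final} that $T(M,\pm)$ is unchanged when the metric varies away from the boundary.

(2) Suppose that $E|_Y$ is unitary and that $H(M_i)=H(M_i,Y)=0$ for $i=1,2$. With $\lambda=0$ we have $V=0$, all torsions are numbers, and $\rho(\hM)=\rho(M_1,{\mathcal P}_+)\,\rho(M_2,{\mathcal P}_-)$. For Hermitian $\nabla$ this is the identity obtained in \cite{HL2}. Theorem 4.3 of that paper states it for $T$ as well, but the acyclicity used in its proof never holds for the trivial connection. With the Lagrangians \eqref{E:HL} the exponential factor in \eqref{E:final} is needed. For example, let $\hM$ be a three dimensional lens space, $Y$ a flat Heegaard torus, and $E$ a nontrivial flat line bundle. All the acyclicity assumptions hold, and \eqref{E:m} gives $\m_Y(\K_1,\K_2)=\pm(1-2\vartheta/\pi)$. Here $\vartheta$ is the angle between the two meridians, which can have any value in $(0,\pi)$.

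(3) Suppose that the subcomplexes chosen on $M_1$ and $M_2$ satisfy $W_1=\Gamma^YW_2$. Then one can also identify $W_1\oplus W_2$ with $V(Y)$ by addition. On determinant lines this map is $2^{\chi/2}$ times $\pr\oplus\pr$, where $\chi=n\chi(Y)$. With that identification Theorem \ref{T:main} acquires the factor $2^{-\chi/2}$, which is familiar from the Ray--Singer metric.
\medskip

We finally consider Vertman's torsion. For a manifold $M$ with boundary $Z$, the element $\rho^{\rm Ve}(M)\in\Det H(M,Z)\otimes\Det H(M)$ is defined as in Section 2, from the complex $\Omega(M,Z)\oplus\Omega(M)$ with the involution $\left(\begin{smallmatrix}0&\Gamma\\\Gamma&0\end{smallmatrix}\right)$ (\cite{V1}, \cite[Section 2]{BV}). His refined torsion is $\rho^{\rm Ve}$ times a factor which depends on $E$ only through its rank. For a closed manifold $\hM=M_1\cup_YM_2$, the cohomology sequences of $(\hM,M_1)$ and $(\hM,M_2)$ give an isomorphism $\G'$ from the product of the lines of $M_1$ and $M_2$ to the line of $\hM$. The next result removes the restriction in \cite{BV} to components containing a unitary representation. We do not keep track of Vertman's sign conventions.

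\begin{corollary}
For every flat bundle $E$ of rank $n$ over $\hM$,
\[
\G'\big(\rho^{\rm Ve}(M_1)\otimes\rho^{\rm Ve}(M_2)\big)=\pm\,2^{\,n\chi(Y)}\,\rho^{\rm Ve}(\hM).
\]
\end{corollary}

\begin{proof}
The map $(\omega_1,\omega_2)\mapsto(\omega_2+\omega_1,\omega_2-\omega_1)$ carries Vertman's complex and involution to those of $M\sqcup(-M)$ with the transmission condition. On the subcomplex $\Omega(M,Z)\oplus\Omega(M,Z)$ it is a matrix of determinant $2$, and on the quotient $\Omega(Z)$ it is the identity. Identify $\Det H(M)$ with $\Det H(M,Z)\otimes\Det V(Z)$. Then Theorem \ref{T:comp}(2) gives
\[
\hrho(M,\varepsilon)\otimes\hrho(-M,-\varepsilon)=\pm\,2^{\,n\chi(M,Z)}\rho^{\rm Ve}(M).
\]
We use this for $M_1$ with $\varepsilon=+$, for $M_2$ with $\varepsilon=-$, and for $\hM$, and we apply Theorem \ref{T:main} to $\hM$ and $-\hM$. The result follows because $\chi(\hM)=0$ and $\chi(M_1,Y)+\chi(M_2,Y)=-\chi(Y)$.
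\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.-M. Bismut and D. S. Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem{BK1} M. Braverman and T. Kappeler, \emph{Refined analytic torsion}, J. Differential Geom. \textbf{78} (2008), 193--267.

\bibitem{BK2} M. Braverman and T. Kappeler, \emph{Refined analytic torsion as an element of the determinant line}, Geom. Topol. \textbf{11} (2007), 139--213.

\bibitem{BV} M. Braverman and B. Vertman, \emph{Refined analytic torsion as analytic function on the representation variety and applications}, arXiv:1307.4912.

\bibitem{BL} J. Br\"uning and M. Lesch, \emph{On the $\eta$-invariant of certain nonlocal boundary value problems}, Duke Math. J. \textbf{96} (1999), 425--468.

\bibitem{BM} J. Br\"uning and X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. \textbf{273} (2013), 1085--1117.

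\bibitem{Bu} U. Bunke, \emph{On the gluing problem for the $\eta$-invariant}, J. Differential Geom. \textbf{41} (1995), 397--448.

\bibitem{DF} X. Dai and D. S. Freed, \emph{$\eta$-invariants and determinant lines}, J. Math. Phys. \textbf{35} (1994), 5155--5194.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{Gre} P. Greiner, \emph{An asymptotic expansion for the heat equation}, Arch. Rational Mech. Anal. \textbf{41} (1971), 163--218.

\bibitem{Gru} G. Grubb, \emph{Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems}, Ark. Mat. \textbf{37} (1999), 45--86.

\bibitem{HL1} R.-T. Huang and Y. Lee, \emph{The refined analytic torsion and a well-posed boundary condition for the odd signature operator}, arXiv:1004.1753.

\bibitem{HL2} R.-T. Huang and Y. Lee, \emph{The gluing formula of the refined analytic torsion for an acyclic Hermitian connection}, arXiv:1103.3571.

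\bibitem{HL3} R.-T. Huang and Y. Lee, \emph{The comparison of two constructions of the refined analytic torsion on compact manifolds with boundary}, arXiv:1208.1566.

\bibitem{KL} P. Kirk and M. Lesch, \emph{The $\eta$-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary}, Forum Math. \textbf{16} (2004), 553--629.

\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{Le} M. Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, Anal. PDE \textbf{6} (2013), 221--256.

\bibitem{LW} M. Lesch and K. P. Wojciechowski, \emph{On the $\eta$-invariant of generalized Atiyah--Patodi--Singer boundary value problems}, Illinois J. Math. \textbf{40} (1996), 30--46.

\bibitem{Lu} W. L\"uck, \emph{Analytic and topological torsion for manifolds with boundary and symmetry}, J. Differential Geom. \textbf{37} (1993), 263--322.

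\bibitem{Se} R. T. Seeley, \emph{Topics in pseudo-differential operators}, in: Pseudo-Differential Operators (C.I.M.E., Stresa, 1968), Cremonese, Rome, 1969, 167--305.

\bibitem{V1} B. Vertman, \emph{Refined analytic torsion on manifolds with boundary}, Geom. Topol. \textbf{13} (2009), 1989--2027.

\bibitem{V2} B. Vertman, \emph{Gluing formula for refined analytic torsion}, arXiv:0808.0451.

\bibitem{Vi} S. M. Vishik, \emph{Generalized Ray--Singer conjecture I}, Comm. Math. Phys. \textbf{167} (1995), 1--102.

\end{thebibliography}

\end{document}
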